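\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\less}{\setminus}
\newcommand{\se}{\succcurlyeq}
\newcommand{\km}[2]{\mathcal{K}_{#1}^{-#2}}
\newcommand{\knf}{\km{9}{4}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title{Every graph with no $\mathcal{K}_9^{-4}$ minor is $8$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\km{t}{s}$ be the family of graphs with $t$ vertices and $\binom t2-s$ edges. Lafferty and Song proved in 2022 that a graph with no minor in $\km96$ is $8$-colorable. We prove that excluding $\knf$ is enough. The main ingredient is a sharp extremal theorem: every $5$-connected graph on $n\ge9$ vertices with at least $5n-13$ edges has a minor in $\knf$. It follows that $H$-Hadwiger's Conjecture holds for each nine-vertex graph $H$ that is contained in all members of $\knf$, and in particular for $K_{4,5}$ and $K_{3,6}$.
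\end{abstract}

\section{Introduction}

We consider finite simple graphs. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of a graph $G$, and $\delta(G)$, $\alpha(G)$ and $\chi(G)$ for its minimum degree, independence number and chromatic number. A \emph{minor} of $G$ is a graph that arises from $G$ by deleting vertices and edges and contracting edges. The family $\km ts$ consists of all graphs with $t$ vertices and $\binom t2-s$ edges, and $K_t^-$ is the only member of $\km t1$. For a family $\mathcal F$, we say that $G$ has an \emph{$\mathcal F$ minor}, written $G\se\mathcal F$, if some member of $\mathcal F$ is a minor of $G$. The same notation is used for a single graph. Thus $G\se\knf$ exactly when $G$ has a minor with nine vertices and at least $32$ edges.

The problem we study comes from the following conjecture.

\begin{conj}[Hadwiger's Conjecture~\cite{Had}]\label{HC}
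If $\chi(G)\ge t$, then $G\se K_t$.
\end{conj}

Conjecture~\ref{HC} holds for $t\le6$, the last of these cases being due to Robertson, Seymour and Thomas~\cite{RST}. Counterexamples for large $t$ were announced in 2026~\cite{OAI}, but the cases $t=7,8,9$ are undecided. For these values it is natural to ask how close to $K_t$ one can get. One version of this question was proposed by Seymour (see~\cite{K96}) for a given graph $H$.

\begin{conj}[$H$-Hadwiger's Conjecture]\label{HHC}
If $\chi(G)\ge|H|$, then $G\se H$.
\end{conj}

Another version asks for the least $s$ such that $\chi(G)\ge t$ forces a $\km ts$ minor. For $t=7$, Jakobsen~\cite{Jak} obtained $s\le2$. Conjecture~\ref{HHC} was recently proved for the two members of $\km72$, by Norin and Totschnig~\cite{NT} and by Dvo\v r\'ak, Norin and Rahman~\cite{DNR}, and then for $K_7^-$, by Erginsoy~\cite{Erg} and independently by Kawarabayashi and Simon~\cite{KS}. For $t=8$, Lafferty and Song~\cite{K84} obtained $s\le4$. For $t=9$, Rolek~\cite{Rol} showed that ten colors suffice when $\km92$ is excluded. To our knowledge, the best previous result with eight colors is the following.

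\begin{thm}[Lafferty and Song~\cite{K96}]\label{t:K96}
If $\chi(G)\ge9$, then $G\se\km96$.
\end{thm}

We reduce the number of missing edges from six to four.

\begin{restatable}{thm}{main}\label{t:main}
Every graph with no $\knf$ minor is $8$-colorable.
\end{restatable}

Woodall~\cite{Woo} conjectured that Conjecture~\ref{HHC} holds for all complete bipartite graphs. Theorem~\ref{t:main} confirms this for those with nine vertices.

\begin{cor}
Conjecture~\ref{HHC} holds for each nine-vertex graph that is a subgraph of every member of $\knf$. In particular, if $s+t=9$, then every graph with no $K_{s,t}$ minor is $8$-colorable.
\end{cor}

To see the second statement, note that the complement of a member of $\knf$ has at least five components. When their orders are listed in nondecreasing order, each exceeds the sum of its predecessors by at most one. Hence some of the orders add up to $s$.

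As in~\cite{K96}, we bound the number of edges of a minimal counterexample, place each vertex of degree nine in a $6$-clique, and build a minor from these cliques. The edge bound is the main part of the work.

\begin{restatable}{thm}{exfun}\label{t:exfun}
If $G$ is a $5$-connected graph with $n\ge9$ vertices and $e(G)\ge5n-13$, then $G\se\knf$.
\end{restatable}

Theorem~\ref{t:exfun} is sharp for every $n\ge9$. Join $K_5$ completely to a graph with $n-5$ vertices and a single edge $f$. The result is $5$-connected and has $5n-14$ edges. Deleting or contracting $f$ leaves a graph of tree-width five, so no nine-vertex minor has more than $31$ edges.

Unlike the extremal theorem in~\cite{K96}, ours needs its connectivity hypothesis. Copies of $K_8^-$ glued along one common $4$-clique form a $4$-connected graph with $21n/4-15$ edges. This graph has no $\knf$ minor, since each member of $\knf$ is $5$-connected or contains $K_8$. The difficulty is that $5$-connectivity is not preserved by contraction. We deal with it by showing that a $5$-connected graph with no $\knf$ minor cannot contain two such glued copies even as a minor (Lemma~\ref{l:J}). The induction can then be carried out in a minor-closed class. None of the proofs uses a computer.

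Section~\ref{s:tools} contains notation and the results that we quote. In Section~\ref{s:coloring} we derive Theorem~\ref{t:main} from Theorem~\ref{t:exfun}, which is proved in Section~\ref{s:exfun}.

\section{Notation and tools}\label{s:tools}

Let $G$ be a graph and $X\subseteq V(G)$. We write $G[X]$ for the subgraph induced by $X$, $G\less X$ for $G[V(G)\less X]$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. For a vertex $x$ we put $N[x]:=N(x)\cup\{x\}$ and $d(x):=|N(x)|$. A \emph{$k$-vertex} is a vertex of degree $k$. A \emph{missing edge} is a pair of distinct nonadjacent vertices. A vertex is \emph{complete} to $X$ if it is adjacent to all of $X$. An \emph{$(A,B)$-path} meets $A$ only in its first vertex and $B$ only in its last; it may be a single vertex.

We call $X$ \emph{connected} if $G[X]$ is connected, and we identify components with their vertex sets. To \emph{contract $X$ onto $y$} is to contract the connected set $X\cup\{y\}$ to one vertex, which keeps the name $y$. When $X=\{q\}$ we denote this operation by $q\to y$. An \emph{$S$-rooted minor} is a minor obtained without deleting a vertex of $S$ or identifying two vertices of $S$. Two adjacent vertices outside a set $Z$, each complete to $Z$, are \emph{twins over $Z$}. A $5$-clique with two disjoint pairs of twins over it spans at least $10+11+11=32$ edges.

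\begin{lem}\label{l:eight}
Let $G$ be $k$-connected, where $k\le8$ and $|G|\ge9$. If some eight vertices span at least $32-k$ edges, then $G\se\knf$.
\end{lem}

\begin{proof}
Contract a component of the rest of $G$ to a vertex. It has at least $k$ neighbors among the eight.
\end{proof}

A graph is \emph{$k$-contraction-critical} if it has chromatic number $k$ and all its proper minors are $(k-1)$-colorable.

\begin{lem}[Dirac~\cite{Dir}]\label{l:dirac}
Each vertex $x$ of a $k$-contraction-critical graph $G$ satisfies $\alpha(G[N(x)])\le d(x)-k+2$.
\end{lem}

\begin{thm}[Mader~\cite{Mad}]\label{t:mader}
A $k$-contraction-critical graph with $k\ge7$ that is not complete is $7$-connected.
\end{thm}

The next lemma is deduced in~\cite{NT} from a theorem in~\cite{RST}.

\begin{lem}[Norin and Totschnig~{\cite[Lemma 9]{NT}}]\label{l:K4}
Let $S$ be a set of four vertices of a graph $G$ such that $|N(X)|\ge4$ for every nonempty $X\subseteq V(G)\less S$. If $G$ has no $S$-rooted $K_4$ minor, then $e(G)\le3|G|-7$.
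\end{lem}

\begin{thm}[Kriesell and Mohr~{\cite[Theorems 1 and 5]{KM}}]\label{t:KM}
Let $G$ be properly colored, and let $T$ consist of one vertex of each color. Let $P$ be a graph on $T$ in which each component has at most one cycle. Suppose that the ends of each edge of $P$ are joined in $G$ by a path that uses only their two colors. Then $P$ is a $T$-rooted minor of $G$.
\end{thm}

We combine Theorem~\ref{t:KM} with the Kempe chain argument of Rolek and Song~\cite{RS}. Norin and Totschnig~\cite{NT} use the case of a cycle for a similar purpose.

\begin{lem}\label{l:kempe}
Let $x$ be a $9$-vertex of a $9$-contraction-critical graph $G$, and let $uu'$ be a missing edge of $G[N(x)]$. Let $P$ be a graph on $N(x)\less\{u,u'\}$ in which each component has at most one cycle. Then the graph obtained from $G[N[x]]$ by adding $E(P)$ is a minor of $G$.
\end{lem}

\begin{proof}
By contracting $\{x,u,u'\}$ we find an $8$-coloring of $G\less x$ in which $u$ and $u'$ have color $1$. Every $8$-coloring of $G\less x$ uses all eight colors on $N(x)$, so each of the colors $2,\dots,8$ appears exactly once on $T:=N(x)\less\{u,u'\}$. Any two vertices of $T$ are joined by a path in their two colors, since otherwise a Kempe exchange would remove a color from $N(x)$. Apply Theorem~\ref{t:KM} to the subgraph induced by the colors $2,\dots,8$.
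\end{proof}

\section{Coloring graphs with no $\knf$ minor}\label{s:coloring}

Rolek and Song~\cite{RS} obtained a $K_8^-$ minor from two $6$-cliques in a $7$-connected graph, and Lafferty and Song~\cite{K96} obtained a $\km96$ minor from three. We begin by showing that two cliques with a small intersection already give a $\knf$ minor.

\begin{lem}\label{l:twok6}
If a $7$-connected graph $G$ has $6$-cliques $L$ and $L'$ with $|L\cap L'|\le3$, then $G\se\knf$.
\end{lem}

\begin{proof}
Suppose not. Let $A:=L\less L'$, $B:=L'\less L$ and $k:=|A|\ge3$. The graph $H:=G\less(L\cap L')$ is $(k+1)$-connected. Take disjoint $(A,B)$-paths $P_1,\dots,P_k$ in $H$, where $P_i$ has ends $a_i\in A$ and $b_i\in B$. A \emph{piece} is a component of $H\less\bigcup_iV(P_i)$.

To \emph{cut} $P_i$ at an edge is to contract the part before that edge onto $a_i$ and the part after it onto $b_i$. If we cut three of the paths and contract each of the others to a vertex, then $L\cup L'$ becomes a set of nine vertices spanning at least $30$ edges. So we cannot do this in a way that also produces two edges $a_ib_j$ with $i\ne j$ between the three cut paths.

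Suppose a piece $D$ has neighbors on three paths. By connectivity, $N_H(D)$ is contained in neither $A$ nor $B$. Hence $D$ has three neighbors on distinct paths that are not all in $A$ and not all in $B$. Cut these paths so that at least one of the three neighbors goes to $A$ and at least one to $B$, and contract $D$ onto the one that is alone on its side. This produces two edges as above. Therefore each piece has neighbors on at most two paths.

A \emph{link} is a pair of vertices on distinct paths, not both in $A$ and not both in $B$, that are adjacent or have neighbors in a common piece. Consider links $xy$ and $x'z$ with $x,x'\in V(P_i)$, $y\in V(P_j)$ and $z\in V(P_\ell)$, where $i,j,\ell$ are distinct. They do not use the same piece, so we can turn both into edges. If we cut $P_i$ at its first edge, then we can cut $P_j$ so that $xy$ joins $A$ to $B$, unless $y\in B$ and $x$ is internal on $P_i$. If we cut $P_i$ at its last edge, the only exception is that $y\in A$ and $x$ is internal. The same applies to $x'z$. Both ways of cutting $P_i$ must fail, so
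\[
\text{$x$ and $x'$ are internal on $P_i$, one of $y,z$ is in $A$, and the other is in $B$.}\tag{$*$}
\]

We claim that there is a set $I$ of one or two indices such that no link joins $U:=\bigcup_{i\in I}V(P_i\less a_i)$ to a path $P_h$ with $h\notin I$. This is clear if each path is linked to at most one other path. Otherwise take links as in $(*)$, with $y=a_j$ and $z=b_\ell$. By $(*)$, every link between $P_i$ and $P_j$ contains $a_j$. Since $a_j$ is not internal on $P_j$, $(*)$ also shows that $P_j$ is linked only to $P_i$. So $I:=\{j\}$ is as claimed.

Let $X$ consist of $U$ and all pieces with a neighbor in $U$. Then $N_H(X)\subseteq\{a_i:i\in I\}\cup\{b_h:h\notin I\}$. These $k$ vertices separate $X$ from $a_h$ for $h\notin I$, a contradiction.
\end{proof}

\begin{lem}\label{l:cover}
If $G$ is $7$-connected and has no $\knf$ minor, then at most eight vertices of $G$ belong to $6$-cliques.
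\end{lem}

\begin{proof}
Suppose at least nine do, and let $L$ be a $6$-clique. By Lemma~\ref{l:twok6}, any two $6$-cliques share at least four vertices. If all other $6$-cliques meet $L$ in five vertices, then three vertices outside $L$ have at least five neighbors in $L$ each. Contracting the connected graph $G\less L$ onto these three vertices gives at least $15+15+2=32$ edges. Thus there is a $6$-clique $L'$ such that $W:=L\cap L'$ has size four.

Let $y\notin L\cup L'$ belong to a $6$-clique $L''$. If $W\not\subseteq L''$, then $L''$ meets both $L\less W$ and $L'\less W$. In that case $L\cup L'$ spans at least $25$ edges, contrary to Lemma~\ref{l:eight}. So $y$ is complete to $W$.

The $2$-connected graph $G\less(W\cup\{y\})$ has a cycle $C$ through the two edges spanned by $L\less W$ and $L'\less W$. In $G\less W$ there are two $(y,V(C))$-paths that share only $y$. Contract $C$ to a $4$-cycle on $(L\cup L')\less W$, keeping the ends of these two paths distinct, and contract each of the paths to an edge. We obtain five vertices that are complete to $W$ and span at least six edges. Together with $W$ they span at least $6+20+6=32$ edges, a contradiction.
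\end{proof}

\begin{lem}\label{l:nine}
If $G$ is $9$-contraction-critical and has no $\knf$ minor, then every $9$-vertex of $G$ belongs to a $6$-clique.
\end{lem}

\begin{proof}
Suppose that a $9$-vertex $x$ does not, and let $F$ be the complement of $G[N(x)]$. Then $\alpha(F)\le4$, and $F$ is triangle-free by Lemma~\ref{l:dirac}. So the maximum degree of $F$ is between one and four. In this proof, adjacency refers to $F$ unless stated otherwise.

Choose distinct nonadjacent vertices $u,v$ with $d_F(u)$ maximum and, subject to that, with $\ell:=|N_F(v)\less N_F(u)|$ maximum. Let $A:=N_F(u)$ and $B:=V(F)\less N_F[u]$. Let $F'$ be obtained from $F\less u$ by deleting the $\ell$ edges from $v$ to $B$. The edges of $F'$ are the missing edges of the nine-vertex graph $G[N[x]]/uv$.

Let $u'\in A$; it has degree at most three in $F'$. Let $P$ be a spanning subgraph of $F'\less u'$ with as many edges as possible, subject to each component having at most one cycle. By Lemma~\ref{l:kempe}, $e(F')-e(P)\ge5$. Hence $P$ omits at least two edges of $F'\less u'$. A triangle-free graph has at most one cycle if it has at most four vertices, and at most six edges if it has five vertices. So $F'\less u'$ has a component with at least six vertices that contains a cycle. It follows that $e(P)\ge6$, and that $e(P)=7$ unless $F'\less u'$ has an isolated vertex. Therefore
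\[
e(F')\ge11,\text{ and if equality holds, then $F'\less u'$ has an isolated vertex for all $u'\in A$.}\tag{$\dagger$}
\]

If $d_F(u)\le3$, then $e(F')\le\frac92d_F(u)-d_F(u)<11$. Thus $|A|=|B|=4$. As $\alpha(F)\le4$, the graph $F[B]$ has an edge and each vertex of $B$ has a neighbor in $A$. Adjacent vertices of $B$ have no common neighbor. So if $F[B]$ had a perfect matching, we would have $e(F')\le8+2$. Hence $F[B]$ consists of a star with center $v$ and $\ell\ge1$ leaves, together with $3-\ell$ isolated vertices. All edges of $F'$ now join $A$ to $B$. If $v$ has $k\ge1$ neighbors in $A$, then
\[
11\le e(F')\le k+\ell(4-k)+4(3-\ell)=12-k(\ell-1).
\]
If $\ell\ge2$, then $\ell=2$, $k=1$, and equality holds throughout. But then $F'\less u'$ is connected for $u'\in A\less N_F(v)$, contrary to $(\dagger)$.

So $\ell=1$. Write $B=\{v,v',w,w'\}$, where $vv'$ is the edge of $F[B]$. At least three vertices of $A$ have degree four, and each of these is adjacent to exactly one of $v,v'$. By symmetry, two of them are adjacent to $v$. If a vertex $a\in A$ of degree four were adjacent to $v'$, then $(a,v)$ would be a better choice than $(u,v)$. So $v$ has three neighbors in $A$, and $d_F(v)=4$. The remaining vertex $a'$ of $A$ has at least $11-9=2$ neighbors in $B$, so it is adjacent to $u$ and to one of $w,w'$. Now $(v,a')$ is a better choice than $(u,v)$, a contradiction.
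\end{proof}

We can now deduce the main theorem from Theorem~\ref{t:exfun}.

\main*

\begin{proof}
Let $G$ be a minor-minimal counterexample. Then $G$ is $9$-contraction-critical and does not contain $K_9$. Hence $\delta(G)\ge9$ by Lemma~\ref{l:dirac}, and $G$ is $7$-connected by Theorem~\ref{t:mader}. Theorem~\ref{t:exfun} gives
\[
\sum_{x\in V(G)}(10-d(x))=10|G|-2e(G)\ge28.
\]
So $G$ has at least $28$ vertices of degree nine. By Lemma~\ref{l:nine} each of them belongs to a $6$-clique, contrary to Lemma~\ref{l:cover}.
\end{proof}

\section{An extremal function for $\knf$ minors}\label{s:exfun}

Let $\cJ$ be the family of graphs whose vertex set is partitioned into three $4$-sets $Q,W,Q'$ such that no edge joins $Q$ to $Q'$, the set $W$ spans at least five edges, and each of $Q,Q'$ is met by at least $21$ edges (out of a possible $22$). Our first goal is to show that, in a $5$-connected graph, a $\cJ$ minor forces a $\knf$ minor.

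Let $Z=\{u,v,s_1,s_2,s_3\}$ and $Q=\{a,b,c,d\}$ be disjoint sets of vertices of a graph $G$. We call $Q$ a \emph{gadget on $Z$} with \emph{hinge} $uv$ if
\begin{itemize}
\item $uv\in E(G)$, and each of $u,v$ has a neighbor in $Q$; and
\item in $G[Z\cup Q]/uv$, at least $21$ of the $22$ pairs that meet $Q$ are edges.
\end{itemize}
At least three vertices of $Q$ are adjacent to $u$ or $v$. So by deleting edges that meet $Q$ we can \emph{reduce} a gadget to one in which $u$ and $v$ have no common neighbor in $Q$, and exactly one of the $22$ pairs is missing. That pair is the \emph{defect}.

\begin{lem}\label{l:gadget}
Let $Q$ be a gadget on $Z$, and let $p\in Z$. By contracting vertices of $Q$ onto vertices of $Z$ we can obtain each of the following:
\begin{itemize}
\item[\rm(a)] twins over $Z$;
\item[\rm(b)] a vertex complete to $Z$, with $Z\less p$ a clique.
\end{itemize}
\end{lem}

\begin{proof}
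Assume that the gadget is reduced. Below, $q_u$ and $q_v$ are neighbors in $Q$ of $u$ and $v$, respectively, and $y,y'$ are the other two vertices of $Q$.

(a) Choose $q_u,q_v$ to include as many ends of the defect as possible, and apply $q_u\to u$ and $q_v\to v$. Then $y$ and $y'$ are twins. Indeed, they were adjacent to each other and to $s_1,s_2,s_3,q_u,q_v$, unless the defect is, say, $yq_u$. In that case $y$ is adjacent to $u$ by our choice.

(b) Choose $q_u$ and $q_v$ adjacent. We may assume that $p\in\{u,s_1\}$ and that $s_3$ is complete to $Q$. If $p=u$, name $y,y'$ so that $ys_1$ and $y's_2$ are edges, apply $q_v\to v$, $y\to s_1$, $y'\to s_2$, and keep $q_u$. If $p=s_1$, name them so that $ys_1,yq_u,yq_v,y's_2$ are edges, apply $q_u\to u$, $q_v\to v$, $y'\to s_2$, and keep $y$. Each required adjacency that is not supplied by these choices or by the hinge arises from two different pairs, and at most one of them is the defect.
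\end{proof}

\begin{lem}\label{l:two}
If $G$ has two disjoint gadgets on $Z$, possibly with different hinges, and $G[Z]$ is connected, then $G\se\knf$.
\end{lem}

\begin{proof}
Assume that both gadgets are reduced. Suppose first that one of them, $Q$, admits a contraction $q\to p$ with $q\in Q$ and $p\in Z$, after which at most one missing edge within $Z\cup(Q\less q)$ meets $\{p\}\cup(Q\less q)$. Applying Lemma~\ref{l:gadget}(b) to the other gadget then leaves nine vertices with at most $1+3$ missing edges.

Such a contraction exists if an end of the hinge has only one neighbor in $Q$: contract that neighbor onto it. So in each gadget we may use labels such that $u$ is adjacent to $a,b$ and $v$ is adjacent to $c,d$. Up to symmetry the defect is $ab$, $ac$ or $as_1$. If it is $ab$, then $a\to u$ is a contraction as above. We may therefore assume that each gadget has defect $ac$ or $as_1$.

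Suppose that the first gadget has defect $as_1$, and apply $a\to u$ to it. Then $17$ edges within $Z\cup\{b,c,d\}$ meet $\{b,c,d\}$. The graph $R$ now induced on $Z$ is connected and has a vertex $p$ of degree at least three. It suffices to use the second gadget to make $Z$ a clique while keeping a vertex complete to $Z$, since $17+10+5=32$.

For this we switch to the labels of the second gadget. Let $\{i,j,k\}=\{1,2,3\}$, and put $s^*:=s_1$ if $i\ne1$ and $s^*:=s_2$ if $i=1$. In each row below, the kept vertex becomes complete to $Z$, and all pairs in $Z$ other than the listed exceptions become edges.
\begin{center}
\begin{tabular}{clcl}
&contractions&kept&exceptions\\\hline
(A)&$d\to v,\ b\to s_i,\ c\to s^*$&$a$&$us_j,\ us_k$\\
(B)&$a\to u,\ c\to s_i,\ b\to s^*$&$d$&$vs_j,\ vs_k$\\
(C)&$a\to u,\ d\to v,\ c\to s_i$&$b$&$s_js_k$; also $us_1$ if the defect is $as_1$ and $i\ne1$\\
(D)&$b\to u,\ d\to v,\ a\to s_2$&$c$&$s_1s_2,\ s_1s_3$
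\end{tabular}
\end{center}
We need a row whose exceptions are edges of $R$. If $p\in\{u,v\}$, use (A) or (B). So let $p\in\{s_1,s_2,s_3\}$. If the defect is $ac$, use (C). Now let the defect be $as_1$. If $p=s_1$, then two of $us_1,s_1s_2,s_1s_3$ are edges of $R$, and we use (D) or (C) with $i\ne1$. By symmetry only $p=s_2$ remains. If $s_2s_3\in E(R)$, use (C) with $i=1$. Otherwise $s_2$ is adjacent to $u,v,s_1$, and $s_3$ is adjacent to one of these because $R$ is connected. We then use (A) or (B) with $i=1$, or (D).

Finally suppose that both gadgets have defect $ac$. Each of the following operations leaves twins over $Z$.
\begin{itemize}
\item[(E)] Applying $a\to u$ and $c\to v$ makes each of $u,v$ adjacent to all other vertices of $Z$.
\item[(F)] Applying $b\to u$ and $a\to s_i$ makes each of $u,s_i$ adjacent to all other vertices of $Z\less v$. There is a symmetric operation with $u$ and $v$ interchanged.
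\end{itemize}
If the hinges are disjoint, use (E) in both gadgets. If they share one vertex, use (E) in the first gadget, and use (F) in the second to form a triangle on the three vertices outside the first hinge. If the hinges are equal, use (F) for $u,s_1$ in one gadget and for $v,s_2$ in the other. In each case $Z$ becomes a clique with two pairs of twins over it.
\end{proof}

The proof of the next lemma adapts the method that Robertson and Seymour~\cite{GM13} used to root clique minors.

\begin{lem}\label{l:root}
Let $V(H)$ be partitioned into a $4$-set $Q$ and connected sets $D_1,\dots,D_4$, so that at least $21$ edges meet $Q$ after each $D_i$ is contracted to a vertex. Let $D:=\bigcup_iD_i$. Let $Z\subseteq D$ be a $5$-set that meets every $D_i$ and whose two vertices in a common $D_i$ are adjacent. Suppose that no set of at most four vertices of $D$ meets all $(Z,Q)$-paths. Then there are five disjoint connected subsets of $D$, each containing one vertex of $Z$, whose contraction makes $Q$ a gadget on $Z$.
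\end{lem}

\begin{proof}
We use induction on $|H|$. If $D=Z$, then each vertex of $Z$ has a neighbor in $Q$, so $Q$ is already a gadget. Otherwise some $D_i$ contains an edge $xy$ with $x\notin Z$. If $H/xy$ satisfies the hypotheses, we apply induction. If not, some $5$-set $Z'\subseteq D$ containing $x$ and $y$ meets all $(Z,Q)$-paths. Each $D_j$ is connected, meets $Z$, and has a neighbor in $Q$. So $Z'$ meets every $D_j$.

The set $Q$ is connected; let $K$ be the component of $H\less Z'$ that contains it, and let $H':=H[K\cup Z']$. Since $K\cap Z=\emptyset$ and $Z\ne Z'$, we have $|H'|<|H|$. Each set $D_j\cap V(H')$ is connected, because $D_j\cap Z'$ is a clique. Every $(Z,Q)$-path of $H$ begins with a $(Z,Z')$-path of $H\less K$ and ends with a $(Z',Q)$-path of $H'$. Hence $H'$ and $Z'$ satisfy the hypotheses, and Menger's Theorem gives five disjoint $(Z,Z')$-paths in $H\less K$. Apply induction to $H'$, and extend the five sets along these paths.
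\end{proof}

\begin{lem}\label{l:J}
If $G$ is $5$-connected and $G\se\cJ$, then $G\se\knf$.
\end{lem}

\begin{proof}
Partition $V(G)$ into twelve connected sets whose contraction gives a supergraph of a member of $\cJ$. Contract the eight sets that correspond to $Q\cup Q'$. Let $D_1,\dots,D_4$ be the sets that correspond to $W$, and let $D$ be their union.

Suppose that some $q\in Q$ is adjacent to some $q'\in Q'$. Contract each $D_i$ to a vertex of $W$. If $W$ has a missing edge, contract onto one of its ends a vertex of $Q'\less q'$ that is complete to $W$. The rest of $Q'$ is connected, and contracts to a vertex complete to $W\cup\{q\}$. This gives $21+6+5=32$ edges.

We may thus assume that no edge joins $Q$ to $Q'$. Since $G$ is $5$-connected, no set of at most four vertices of $D$ separates $Q$ from $Q'$. Contract edges inside the sets $D_i$, one at a time, and stop just before this property fails; it does fail once $|D|=4$. In the resulting graph $G'$, the ends of the next edge lie in a $5$-set $Z\subseteq D$ that separates $Q$ from $Q'$. This set meets every $D_i$.

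Let $K$ and $K'$ be the components of $G'\less Z$ containing $Q$ and $Q'$. As in the preceding proof, both $G'[K\cup Z]$ and $G'[K'\cup Z]$ satisfy the hypotheses of Lemma~\ref{l:root}. Merging the two families of sets along $Z$ gives five disjoint connected subsets of $D$ whose contraction makes both $Q$ and $Q'$ gadgets on $Z$. Since $D$ is connected, we may enlarge these sets so that they partition $D$. Then $Z$ is connected after the contraction, and Lemma~\ref{l:two} applies.
\end{proof}

Put $\eps(G):=2$ if $G$ has a $K_8$ subgraph, $\eps(G):=1$ if $G$ has a $K_8^-$ subgraph but no $K_8$ subgraph, and $\eps(G):=0$ otherwise. The following statement has no connectivity hypothesis.

\begin{thm}\label{t:closed}
If a graph $G$ on $n\ge4$ vertices has neither a $\knf$ minor nor a $\cJ$ minor, then $e(G)\le5n-14+\eps(G)$.
\end{thm}

The second half of the proof examines the components outside the neighborhood of a vertex of small degree. This scheme, including the choice of a smallest component in Claim~\ref{c:descent}, comes from earlier work on extremal functions~\cite{Jor,ST,K96}.

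\begin{proof}
Let $G$ be a counterexample with $n$ minimum and, subject to that, with $e(G)$ minimum. For $X\subseteq V(G)$ put
\[
\rho(X):=e(G)-e(G\less X)-5|X|.
\]
Thus $\rho(X)+5|X|$ counts the edges that meet $X$, and $\rho$ is additive over the components of $G[X]$.

\begin{claim}\label{c:basic}
We have $n\ge10$, and $\rho(X)\ge1$ whenever $1\le|X|\le n-4$. In particular, $\delta(G)\ge6$.
\end{claim}

\begin{proof}
For $4\le n\le7$ we have $\binom n2\le5n-14$. For $n=8$ the bound holds by the definition of $\eps$, and for $n=9$ it holds because $e(G)\le31$. If $\rho(X)\le0$, then $G\less X$ is a smaller counterexample.
\end{proof}

\begin{claim}\label{c:5conn}
$G$ is $5$-connected.
\end{claim}

\begin{proof}
Suppose that a smallest separating set $S$ has size $k\le4$. Partition $V(G)\less S$ into nonempty sets $X_1,X_2$ with no edge between them, and let $G_i:=G[S\cup X_i]$. By Claim~\ref{c:basic}, $|X_i|\ge7-k\ge3$.

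Each $G_i$ has an $S$-rooted $K_k$ minor. This is clear for $k\le2$. For $k=3$, the graph $G[X_i]$ has a cycle, and we join $S$ to it by three disjoint paths. For $k=4$, Lemma~\ref{l:K4} would otherwise give $\rho(X_i)\le5-2|X_i|<0$.

Let $G_i^+$ be obtained from $G_i$ by adding the $m$ missing edges of $G[S]$, and put $\eps_i:=\eps(G_i^+)$. Each $G_i^+$ is a minor of $G$ with fewer vertices, and $e(G)=e(G_1^+)+e(G_2^+)-\binom k2-m$. By minimality,
\[
\eps_1+\eps_2\ge\eps(G)+m+15-5k+\tbinom k2 .
\]
Also $\eps_i\le\min\{2,\eps(G)+m\}$. Since $15-5k+\binom k2$ is at least $3$ for $k\le3$ and equals $1$ for $k=4$, we conclude that $k=4$, that $\eps_1,\eps_2\ge1$, and that $m\le\eps_1+\eps_2-1$.

Let $L_i$ be a set of eight vertices spanning $26+\eps_i$ edges in $G_i^+$. As $G$ is $4$-connected, $G_i$ has four disjoint $(S,L_i)$-paths. Contract each onto its end in $S$, and let $Q_i$ consist of the other four vertices of $L_i$. In this minor of $G$, at least $20+\eps_i$ edges within $S\cup Q_i$ meet $Q_i$. If $\eps_1=\eps_2=1$, then $m\le1$ and $G\se\cJ$. So assume $\eps_1=2$. Choose $q\in Q_2$ complete to $S$ and $s\in S$ complete to $Q_2$, and contract a perfect matching between $Q_2\less q$ and $S\less s$. Then $S\cup Q_1$ becomes an $8$-clique in which $q$ has four neighbors, so $G\se\knf$, a contradiction.
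\end{proof}

By Lemma~\ref{l:eight}, $\eps(G)=0$, and hence $e(G)=5n-13$. The same lemma and the minimality of $G$ show that
\[
e(H)\le5|H|-14\quad\text{for every $5$-connected minor $H$ of $G$ with $9\le|H|<n$.}\tag{$\bigstar$}
\]

\begin{claim}\label{c:cut}
Let $V(G)$ be partitioned into nonempty sets $X,S,Y$, where $|S|=5$ and no edge joins $X$ to $Y$.
\begin{itemize}
\item[(a)] If $G[S\cup Y]$ has an $S$-rooted $K_5$ minor, then either $\rho(X)=1$, or $|X|=3$, $\rho(X)\in\{2,3\}$ and two vertices of $X$ are complete to $S$.
\item[(b)] If $|Y|\ge3$, then $G[S\cup Y]$ has no $S$-rooted $K_7$ minor.
\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{c:basic}, $|X|\ge2$ and $\rho(X)\ge1$. Let $H$ be obtained from $G[S\cup X]$ by making $S$ a clique. Then $H$ is $5$-connected and $e(H)=5|H|-15+\rho(X)$. In (a), $H$ is a minor of $G$, so $\rho(X)\le1$ by $(\bigstar)$ if $|X|\ge4$. The rest of (a) follows because at most $11$ edges meet $X$ if $|X|=2$, and at most $18$ if $|X|=3$. If (b) fails, then adding twins over $S$ to $H$ gives a minor of $G$ that violates $(\bigstar)$.
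\end{proof}

\begin{claim}\label{c:tri}
Any two adjacent vertices have at least five common neighbors.
\end{claim}

\begin{proof}
Suppose that this fails for an edge $uv$. Then $e(G/uv)\ge5(n-1)-13$, so by minimality some set $L$ of eight vertices spans at least $27$ edges in $G/uv$. Since $\eps(G)=0$, the set $L$ consists of the new vertex and a set $R$ of seven other vertices. Let $X:=V(G)\less(R\cup\{u,v\})$, which is nonempty.

A component $C$ of $G[X]$ has at least five neighbors in $G$. It has at most four in $G/uv$, since otherwise contracting it gives $32$ edges. Hence $N(C)=\{u,v\}\cup T_C$ for some $3$-set $T_C\subseteq R$. Contracting $C$ also shows that $L$ spans exactly $27$ edges. Let $T_0$ be the set of common neighbors of $u$ and $v$ in $R$. Then
\[
e(G\less X)=28+|T_0|\qquad\text{and}\qquad\rho(X)=4-|T_0|.\tag{1}
\]

We show that Claim~\ref{c:cut}(a) applies to each component $C$, with $S:=N(C)$. Let $Q:=R\less T_C$. If another component of $G[X]$ has a neighbor in $Q$, contract it onto that neighbor. If none does, then $N(Q)=S$ by Claim~\ref{c:5conn}. Either way, $Q$ is now a gadget on $S$ with hinge $uv$. If $T_C$ is a clique, take the twins given by Lemma~\ref{l:gadget}(a) and contract one onto $u$ and the other onto $v$. Otherwise the missing edge of $L$ lies in $T_C$, and we contract three distinct vertices of $Q$ onto $u$, $v$ and an end of that edge. In both cases $S$ becomes a clique, as required.

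Form a list consisting of the sets $\{r\}$ for $r\in T_0$, and of $\rho(C)$ copies of $T_C$ for each component $C$. By (1), the list has four members. Suppose that their union has at least four vertices. The singletons are distinct and the other members have size three, so by Hall's Theorem the list has distinct representatives. If $\rho(C)=1$, contract $C$ onto the representative of $T_C$. If $\rho(C)\ge2$, take two vertices of $C$ complete to $N(C)$, and contract one onto $u$ and the other onto $v$. Now $u$ and $v$ have four common neighbors in $R$, and $R\cup\{u,v\}$ spans at least $32$ edges, a contradiction.

Thus all the sets $T_C$ equal one set $T$, and $T_0\subseteq T$. Put $S:=T\cup\{u,v\}$ and $Q:=R\less T$. As above, $Q$ is a gadget on $S$, and Claim~\ref{c:cut}(a) applies to the partition $X,S,Q$. No vertex of $Q$ is adjacent to both $u$ and $v$, so $21$ or $22$ edges meet $Q$. Let $m$ be the number of missing edges of $G[S]$.

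If $22$ edges meet $Q$, then $m=\rho(X)$ by (1). When $m=1$, a component of $G[X]$ supplies the missing edge. When $m\in\{2,3\}$, two vertices of $S$ meet all the missing edges, and we contract onto them two vertices of $X$ complete to $S$. In both cases $S\cup Q$ then spans $32$ edges.

So $21$ edges meet $Q$, and $m=\rho(X)-1$. By Lemma~\ref{l:gadget}(a), $Q$ yields twins over $S$, and so $m\ge1$ by Claim~\ref{c:cut}(b). Hence $|X|=3$, and $S\cup X$ spans $10-m+15+\rho(X)=26$ edges. Contract one twin onto an end of a missing edge of $G[S]$ and keep the other. This gives at least $27+5$ edges, a contradiction.
\end{proof}

Call a vertex $x$ \emph{low} if $d(x)\le9$. Let $F_x$ be the complement of $G[N(x)]$, and let $M_x$ be its set of nonisolated vertices. By Claim~\ref{c:tri}, $F_x$ has maximum degree at most $d(x)-6$. A component $K$ of $G\less N[x]$ is a \emph{full component for $x$} if $M_x\subseteq N(K)$.

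We use two operations to remove edges of $F_x$. Contracting a full component onto $w\in M_x$ removes all edges of $F_x$ at $w$. Contracting an edge $uv$ of $G[N(x)]$ lowers the number of missing edges by
\[
\sigma(u,v):=|N_{F_x}(u)\cup N_{F_x}(v)|.
\]
Note also that such $u$ and $v$ have exactly $d(x)-1-\sigma(u,v)$ common neighbors in $N[x]$.

\begin{claim}\label{c:d9}
No $9$-vertex has a full component.
\end{claim}

\begin{proof}
Let $K$ be a full component for a $9$-vertex $x$, and write $F:=F_x$ and $M:=M_x$. Let $H$ be obtained from $G[N[x]\cup K]$ by contracting $K$ to a vertex $k$. Two nonadjacent vertices of $N(x)$ have at least three common neighbors in $N(x)$, and both are adjacent to $x$ and $k$. A nonneighbor of $k$ in $H$ is complete to $N(K)$. So any two nonadjacent vertices of $H$ have five common neighbors, and $H$ is $5$-connected. It has $11$ vertices and $45-e(F)+|N(K)|$ edges.

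Suppose $e(F)\le|N(K)|+3$. By $(\bigstar)$, $H=G$ and $e(F)=d(k)+3$. All edges of $F$ lie in $F_k$, so $d(k)+3\le d(k)(d(k)-6)/2$. Hence $d(k)=9$ and $e(F)=12$. Let $u$ have degree three in $F$. The five vertices outside $N_F[u]$ span at least $12-9=3$ edges of $F$, so one of them, $v$, satisfies $\sigma(u,v)\ge5$. Then $u$ and $v$ have at most four common neighbors, contrary to Claim~\ref{c:tri}.

Therefore $|M|+4\le e(F)\le3|M|/2$. So either $F[M]$ is cubic on eight vertices, or $F$ has $13$ edges, eight vertices of degree three and one of degree two. It suffices to do one of the following:
\begin{itemize}
\item[(i)] contract one edge in $N(x)$ and contract $K$ onto a vertex, leaving at most four missing edges;
\item[(ii)] when $M=N(x)$, contract two edges in $N(x)$, leaving at most three missing edges there. In this case we keep $k$, and the only further missing edge is $xk$.
\end{itemize}
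In the rest of this proof, degrees, neighbors and distances refer to $F$.

Suppose $F[M]$ is cubic on eight vertices, and let $u\in M$. At most six edges join $N_F(u)$ to the four vertices of $M\less N_F[u]$, so one of these, $v$, satisfies $\sigma(u,v)\ge5$. Contract $uv$. If $\sigma(u,v)=5$, then seven missing edges remain, and the vertex of $M$ outside $N_F[u]\cup N_F[v]$ meets three of them. If $\sigma(u,v)=6$, then six remain, and some vertex meets two of them. Either way we have (i).

Now let $e(F)=13$. Suppose that two vertices $u,v$ of degree three are at distance at least three. Contract $uv$, leaving seven missing edges, and let $w$ be the vertex outside $N_F[u]\cup N_F[v]$. If $w$ has degree three, we have (i). Otherwise $F\less\{u,v\}$ is $2$-regular on seven vertices, and so has two vertices at distance at least three in it. Contracting this pair gives (ii).

So any two vertices of degree three are at distance at most two. Let $z$ be the vertex of degree two, with neighbors $p$ and $q$. The vertex $p$ must reach seven other vertices of degree three in at most two steps. This forces
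\[
N_F(p)=\{z,p_1,p_2\},\qquad N_F(p_1)=\{p,a_1,a_2\},\qquad N_F(p_2)=\{p,b_1,b_2\},
\]
where $z,p,q,p_1,p_2,a_1,a_2,b_1,b_2$ are distinct. Thus $p$ lies on no cycle of length at most four, and by symmetry neither does $q$. So we may assume $N_F(q)=\{z,a_1,b_1\}$, and $a_1b_1\notin E(F)$. The distance condition for $a_1,p_2$ and for $b_1,p_1$ gives $a_1b_2,b_1a_2\in E(F)$, and the last edge of $F$ is $a_2b_2$. Contract the pairs $za_2$ and $a_1p_2$. The only missing edges left are $pp_1$, $qb_1$, and one from $b_2$ to the second new vertex. This is (ii).
\end{proof}

\begin{claim}\label{c:d8}
No $8$-vertex has a full component.
\end{claim}

\begin{proof}
Let $K$ be a full component for an $8$-vertex $x$, and write $F:=F_x$ and $M:=M_x$. Call two vertices of degree two in $F$ \emph{far} if their distance in $F$ is at least three. Far vertices $u,v$ are adjacent in $G$ and have $\sigma(u,v)=4$.

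If $e(F)\le6$, then contracting $K$ onto a suitable vertex leaves at most four missing edges in $N[x]$. If $e(F)=7$ and $N(K)=N(x)$, then $F$ has at least six vertices of degree two, and hence a far pair. Contracting this pair, and contracting $K$ to a vertex, leaves $3+1$ missing edges. Both cases give a $\knf$ minor. Therefore $F[M]$ is $2$-regular, $|M|\in\{7,8\}$ and $N(K)=M$. The same two constructions prove the following.
\begin{itemize}
\item[(a)] If $A$ and $B$ are disjoint connected sets outside $N[x]$ and $M\subseteq N(B)$, then $N(A)\cap N(x)$ is independent in $F$.
\end{itemize}
Indeed, otherwise we first use $A$ to remove an edge of $F$, and then use $B$ in place of $K$. Since $\alpha(F)\le4$, (a) and Claim~\ref{c:5conn} show that $K=G\less N[x]$. We next prove:
\begin{itemize}
\item[(b)] If $K$ is partitioned into two connected sets $A$ and $B$, then $M\subseteq N(A)$ or $M\subseteq N(B)$.
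\end{itemize}
Suppose that $P:=M\less N(A)$ and $P'\!:=M\less N(B)$ are both nonempty. They are disjoint, and vertices $p\in P$ and $p'\in P'$ have no common neighbor in $K$. By Claim~\ref{c:tri}, either $pp'\in E(F)$ or $\sigma(p,p')=2$. In the latter case $p$ and $p'$ are opposite vertices of a $4$-cycle of $F$. So $P\cup P'$ lies in a single cycle $C$ of $F$. If $|C|\ge5$, then $P\cup P'$ induces a path with at most three vertices, and one of $P,P'$ is a singleton.

It suffices to remove $|M|-4$ edges of $F$ by contracting $A$ and $B$ onto two vertices. The graph $F[M]$ is one of $C_8$, $C_7$, $C_4\cup C_4$, $C_4\cup C_3$ and $C_5\cup C_3$. Unless $C$ is the $5$-cycle, $F[M]\less(P\cup P')$ contains a five-vertex path or a $4$-cycle when $|M|=8$, and a four-vertex path or a triangle when $|M|=7$. Two vertices meet all $|M|-4$ edges of this subgraph, and we contract $A$ and $B$ onto them. If $C$ is the $5$-cycle, then one of $A,B$ has four neighbors on $C$ and removes two of its edges, while the other removes two edges of the triangle. This proves (b).

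Take $uu'\in E(F)$, and choose $v$ far from $u$ and $v'$ far from $u'$. Let $U$ be the set of common neighbors of $u,v$ in $K$, and define $U'$ likewise for $u',v'$. By Claim~\ref{c:tri}, $|U|,|U'|\ge2$. Two disjoint $(U,U')$-paths in $K$ would extend to a partition of $K$ into two connected sets, each adjacent to both $u$ and $u'$. This is impossible by (a) and (b). So some $w\in K$ meets all $(U,U')$-paths in $K$, and $K\less w$ has distinct components $D$ and $D'$.

By (a), $M$ is not contained in both $N(D)$ and $N(D')$; say $M\not\subseteq N(D)$. Then $M\subseteq N(K\less D)$ by (b), and $I:=N(D)\cap M$ is independent in $F$ by (a). By Claim~\ref{c:5conn}, $|I|=4$. Thus $F$ is $C_8$ or $C_4\cup C_4$, and $M\less I$ is independent in $F$ and splits into two far pairs. Contract $K\less D$ onto $w$, and contract each of the two pairs. Then $S:=I\cup\{w\}$ becomes a clique with twins over it. This contradicts Claim~\ref{c:cut}(b) with $X=D$.
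\end{proof}

Call a low vertex \emph{terminal} if it has a full component. By Claims~\ref{c:d9} and~\ref{c:d8}, terminal vertices have degree six or seven.

\begin{claim}\label{c:adj}
Any two terminal vertices are adjacent.
\end{claim}

\begin{proof}
Let $x$ be terminal. If $d(x)=6$, then $N[x]$ is a clique. If $d(x)=7$, then $F_x$ is a matching, which has two or three edges because $\eps(G)=0$. Accordingly, $N[x]$ spans $26$ or $25$ edges.

When $F_x$ has three edges, let $x'$ be the vertex of $N(x)\less M_x$. We show that $N[x']=N[x]$. A full component adjacent to $x'$ would give $25+7$ edges. Any second component of $G\less N[x]$ has five neighbors, among them both ends of an edge of $F_x$; together with the full component it would give $26+6$ edges. So $x'$ has no neighbor outside $N[x]$.

Now let $x$ and $y$ be nonadjacent terminal vertices, and define $y'$ in the same way when $F_y$ has three edges. Suppose they have at least six common neighbors. Then $d(x)=7$, as $\eps(G)=0$, and $F_x$ has three edges, as $N[x]\cup\{y\}$ spans at most $31$ edges. The same holds for $y$, so the common neighbors form the set $M_x=M_y$. Contracting $y'$ onto a vertex of $M_x$ gives $26+6$ edges on $N[x]\cup\{y\}$, a contradiction.

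Thus $x$ and $y$ have at most five common neighbors. By Claim~\ref{c:5conn} there are five internally disjoint induced paths from $x$ to $y$, including all such paths of length two. Contract the interior of each path to a vertex, and let $Z$ be the set of these five vertices. We obtain copies of $G[N[x]]$ and $G[N[y]]$ that meet exactly in $Z$. Each copy yields twins over $Z$. Indeed, either a vertex of $N(x)\less Z$ is complete to $Z$, or $N(x)\less Z$ consists of two adjacent vertices that contract to such a vertex; the other twin is $x$. The same applies to $y$.

It follows that $Z$ is not a clique, so $d(x)=d(y)=7$. If $F_x$ has two edges, contract one twin from the side of $y$ onto an end of a missing edge in $Z$, and keep the other. With $N[x]$ this gives $27+5$ edges. By symmetry, both $F_x$ and $F_y$ therefore have three edges.

Neither $x'$ nor $y'$ lies on the induced paths. So $Z$ contains two edges of $F_x$, and the side of $y$ consists of $Z$, the twins $y,y'$, and a vertex $r$ with four neighbors in $Z$. These four neighbors include both ends of one of the two edges. Contract $r$ onto an end of that edge and $y'$ onto an end of the other. Now $N[x]\cup\{y\}$ spans at least $27+5$ edges, a contradiction.
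\end{proof}

Call a vertex $y$ \emph{lean} if no vertex $z$ satisfies $N[z]\subsetneq N[y]$. If $y$ is lean, then each vertex of $M_y$ has a neighbor outside $N[y]$.

\begin{claim}\label{c:descent}
If $x$ is low, then each component of $G\less N[x]$ contains a terminal vertex.
\end{claim}

\begin{proof}
Suppose not, and choose a low vertex $x$ and a component $C$ of $G\less N[x]$ with no terminal vertex so that $|C|$ is minimum. By Claim~\ref{c:tri}, $N[x]$ spans at least $7d(x)/2$ edges, so
\[
\rho(V(G)\less N[x])=5d(x)-8-e(G[N[x]])\le\tfrac32d(x)-8<6.
\]
By Claim~\ref{c:basic} and additivity, $\rho(C)\le5$.

If $C$ has no low vertex, then $|C|\ge2$ and $\rho(C)\ge5|C|-e(G[C])$. This is at least $9$ when $|C|\le3$, and at least $14$ when $|C|\ge4$ by the minimality of $G$. So a vertex $y\in C$ of least degree is low. It is also lean, since a vertex $z$ with $N[z]\subsetneq N[y]$ is adjacent to $y$ and lies outside $N[x]$, and hence belongs to $C$.

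Let $K$ be the component of $G\less N[y]$ containing $x$, so that $N[x]\less N[y]\subseteq K$. Since $y$ is not terminal, there is a vertex $z\in M_y\less N(K)$. Then $z\notin N[x]$, so $z\in C$. As $y$ is lean, $z$ has a neighbor in a component $C'\ne K$ of $G\less N[y]$. This component avoids $N[x]$, so $C'\subseteq C\less y$. The pair $y,C'$ contradicts the choice of $x,C$.
\end{proof}

By Claims~\ref{c:adj} and~\ref{c:descent}, $G\less N[x]$ has at most one component for each low vertex $x$. If $x$ is also lean, then it has exactly one, since $G$ is not complete, and that component is full. Thus every lean low vertex is terminal.

Let $x$ have minimum degree. Then $x$ is low and lean, and hence terminal. For each low vertex $v$ there is a lean vertex $u$ with $N[u]\subseteq N[v]$. This vertex $u$ is terminal, so $x\in N[u]\subseteq N[v]$ by Claim~\ref{c:adj}. Hence all low vertices lie in $N[x]$, and
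\[
26=\sum_{v\in V(G)}(10-d(v))\le\sum_{v\in N[x]}\max\{0,10-d(v)\}.
\]
If $d(x)=7$, the last sum is at most $8\cdot3=24$. If $d(x)=6$, then at least five vertices of the clique $N[x]$ have a neighbor outside it, so the sum is at most $2\cdot4+5\cdot3=23$. This contradiction proves Theorem~\ref{t:closed}.
\end{proof}

It remains to deduce the extremal theorem stated in the introduction.

\exfun*

\begin{proof}
Suppose $G$ has no $\knf$ minor. Then $G$ has no $\cJ$ minor by Lemma~\ref{l:J}, and $\eps(G)=0$ by Lemma~\ref{l:eight}. Theorem~\ref{t:closed} gives $e(G)\le5n-14$, a contradiction.
\end{proof}

\end{document}
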